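\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{\bf Large Degrees outside a Longest Path and Two Problems of Erd\H{o}s, Faudree, Schelp and Simonovits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:}
Let $d\geq k\geq 5$, and let $G$ be a connected graph with no path of length $k$. We find the best possible bound on the proportion of vertices of degree at least $d$ outside a longest path of $G$. As an application, we determine how many vertices of degree at least $d$ force a path of length $k$ in a connected $n$-vertex graph, with an additive error smaller than $k$. This solves a 1989 problem of Erd\H{o}s, Faudree, Schelp and Simonovits asymptotically, for all $d$ and $k$. We also prove a version of the Erd\H{o}s--Gallai cycle theorem for truncated degrees. It gives a bound in the corresponding problem on cycles which, for every $k\geq 6$, is exact for infinitely many $d$ and $n$. Both proofs start from the way in which Li and Ning used the Kelmans operation to prove Woodall's conjecture.
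\end{minipage}
\end{center}

\section{Introduction}

The \emph{length} of a path or cycle is its number of edges, and $|G|$ is the number of vertices of $G$. Given an integer $d$, we call a vertex \emph{large} if its degree is at least $d$. The classical theorems on long paths and cycles assume a large minimum or average degree \cite{EG}, but it often suffices that many vertices are large. Bazgan, Li and Wo\'zniak \cite{BLW} proved that a graph has a path of length $d$ if half of its vertices are large. Li and Ning \cite{LN} obtained a version for paths with prescribed ends and used it to prove Woodall's conjecture \cite{W}.

In 1989, Erd\H{o}s, Faudree, Schelp and Simonovits \cite{EFSS} asked how many large vertices force a path of length $k$ when $d\geq k$. Li, Ma and Ning \cite{LMN} answered this question for general graphs. Their extremal graphs are disjoint unions of small components. Two further questions of \cite{EFSS} are harder to reduce to small pieces. They concern the following functions.

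\begin{prob}[Erd\H{o}s, Faudree, Schelp, Simonovits \cite{EFSS}; see \cite{LMN}]\label{P}
Let $n>d\geq k$.

(a) Find the least $\psi=\psi(n,d,k)$ such that every \emph{connected} $n$-vertex graph with at least $\psi$ large vertices has a path of length $k$.

(b) Find the least $\theta=\theta(n,d,k)$ such that every $n$-vertex graph with at least $\theta$ large vertices has a cycle of length greater than $k$.
\end{prob}

Erd\H{o}s et al.\ gave constructions with roughly $\frac{kn}{4d}$ and $\lfloor\frac k2\rfloor\frac nd$ large vertices, respectively. Woodall \cite{W} had already shown that $\theta\leq(\frac k2+O(1))\frac nd$. Li, Ma and Ning \cite{LMN} showed that the coefficient of $n$ in both constructions can be improved. Recently, Gan, Tan and Huang \cite{GTH} proved a further sufficient condition in (b) and conjectured one in (a). To our knowledge, the correct coefficient of $n$ in (a) has remained open.

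We determine this coefficient. For $d\geq k\geq 5$, put
$$r=\left\lfloor\frac{k-1}{2}\right\rfloor,\qquad a=\left\lfloor\frac r2\right\rfloor,\qquad
\lambda=\begin{cases}
d/a, & r \mbox{ even};\\[1mm]
d-1, & r=3;\\[1mm]
\displaystyle\min_{j\geq 1}\frac{jd+\max\{1,d-ja\}}{ja+1}, & r\geq 5 \mbox{ odd}.
\end{cases}$$
The fraction decreases for $j\leq\frac{d-1}a$ and increases for $j\geq\frac{d-1}a$, so the minimum is attained at $\lfloor\frac{d-1}a\rfloor$ or $\lceil\frac{d-1}a\rceil$. In all cases $\lambda\leq d/a$. For every odd $r$, including $r=3$, we have
\begin{equation}\label{eq:lambda}
jd+\max\{1,d-ja\}\geq\lambda(ja+1)\qquad\mbox{for all } j\geq 1.
\end{equation}

\begin{thm}\label{T:path}
Let $d\geq k\geq 5$. Let $G$ be a connected graph with no path of length $k$, and let $Q$ be a longest path of $G$. Then at most $(|G|-|Q|)/\lambda$ large vertices lie outside $Q$.
\end{thm}

The following example shows that $\lambda$ cannot be increased. We write $G_1\vee G_2$ for the join of two graphs, and $\overline{K_t}$ for $t$ isolated vertices. Let $B_0$ consist of $K_a\vee\overline{K_{d-a}}$ and a root adjacent to the vertices of $K_a$. Define a rooted graph $B$ as follows.
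\begin{itemize}
\item If $r$ is even, then $B=B_0$.
\item If $r=3$, then $B$ is a triangle containing the root, with $d-2$ leaves attached to each of its other two vertices.
\item If $r\geq5$ is odd, take $j$ attaining the minimum above. Identify the roots of $j$ copies of $B_0$ to a vertex $v$, attach $\max\{0,d-1-ja\}$ leaves to $v$, and join $v$ to a new root.
\end{itemize}
If $B$ has $N$ vertices besides the root, then $N/\lambda$ of them are large. Paths in $B$ or $B_0$ that start at the root have length at most $r$, and paths that avoid the root have length at most $2r$. So any number of copies of $B$ and $B_0$, glued at their roots, form a connected graph with no path of length $k$. The idea of making a cut-vertex large by attaching many blocks to it comes from the examples in \cite{LMN}.

Theorem \ref{T:path} and this example solve Problem \ref{P}(a) up to an additive term that does not depend on $n$ or $d$.

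\begin{thm}\label{T:psi}
For all $n>d\geq k\geq 5$,
$$\frac n\lambda-a-1\leq\psi(n,d,k)\leq\frac n\lambda+k-1 .$$
\end{thm}

For cycles we prove an inequality in which degrees are truncated at $d$. For $k\geq 6$ and $d>k^2/4$, put
$$\alpha=\left\lfloor\frac k2\right\rfloor,\qquad\beta=\left\lceil\frac k2\right\rceil,\qquad
\tau=\frac{\alpha(d-k)+\beta}{d-\alpha}=\alpha-\frac{\beta(\alpha-1)}{d-\alpha}.$$
Since $\beta(\alpha-1)+\alpha\leq\alpha\beta<d$, we have $\alpha-1<\tau<\alpha$.

\begin{thm}\label{T:cycle}
Let $k\geq 6$ and $d>k^2/4$. Let $G$ be a graph with no cycle of length greater than $k$, and let $V(G)$ be the disjoint union of $\{v\}$, $X$ and $W$. Then
$$\min\{\deg v,d-1\}+\sum_{x\in X}\big(\min\{\deg x,d\}-k\big)\leq\tau|W|.$$
\end{thm}

For $W=\emptyset$ and $d>|G|$, this is the Erd\H{o}s--Gallai bound $2e(G)\leq k(|G|-1)$. It has the following consequence for Problem \ref{P}(b).

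\begin{thm}\label{T:theta}
Let $k\geq 6$ and $n>d>k^2/4$. Then
$$\theta(n,d,k)\leq\left\lfloor\frac{(\alpha(d-k)+\beta)n-(k-1)(d-\alpha)}{d(d-k)+\beta}\right\rfloor+1 .$$
If $d\geq k^2$ and $\beta$ divides $d-k+1$, then equality holds for infinitely many $n$. For every $d\geq k^2$,
$$\lim_{n\to\infty}\frac{\theta(n,d,k)}n=\frac\alpha d+\frac\beta{d^2}+O\!\left(\frac{k^2}{d^3}\right),$$
where the implied constant is absolute.
\end{thm}

The starting point of both proofs is due to Li and Ning \cite{LN}. In a minimal counterexample, the Kelmans operation turns the neighborhood of each vertex of small degree into a clique. For paths, this lets us apply P\'osa's rotations \cite{Posa} to the large vertices alone, and then delete many vertices while losing few large ones. Deletion arguments of this kind also appear in \cite{GLSZ,LMN}. For cycles, we combine the reduction with a theorem of Fan \cite{Fan}.

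All graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. For a vertex set $S$, we put $N_S(v)=N(v)\cap S$ and $N_S(A)=\bigcup_{v\in A}N_S(v)$. For a path $R$, $R[u,v]$ is its segment from $u$ to $v$, and $u^+$ is the successor of $u$ on $R$. Contracting an edge creates neither a longer path nor a longer cycle, and we use this without further comment.

In Section \ref{S:app} we deduce Theorems \ref{T:psi} and \ref{T:theta} from Theorems \ref{T:path} and \ref{T:cycle}. The latter two are proved in Section \ref{S:proof}. Section \ref{S:end} describes what remains open.

\section{Applications}\label{S:app}

\subsection{Paths in connected graphs}

\noindent{\bf Proof of Theorem \ref{T:psi}.}
Let $G$ be a connected $n$-vertex graph with no path of length $k$, and let $Q$ be a longest path. Then $|Q|\leq k$. The ends of $Q$ have all their neighbors on $Q$, so they are not large. By Theorem \ref{T:path}, $G$ has at most $n/\lambda+k-2$ large vertices. This gives the upper bound.

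For the lower bound, write $n-1=qN+N'$ with $0\leq N'<N$. Glue $q$ copies of $B$ and $\lfloor N'/d\rfloor$ copies of $B_0$ at their roots. Attach the remaining vertices to the root as leaves. The resulting graph has no path of length $k$, and it has at least $qN/\lambda+aN'/d-a$ large vertices. From the description of $B$,
$$N'\left(\frac1\lambda-\frac ad\right)\leq\frac N\lambda-\frac{aN}d\leq 1 .$$
So there are at least $(n-1)/\lambda-a-1$ large vertices. Hence $\psi\geq(n-1)/\lambda-a\geq n/\lambda-a-1$. \hfill$\Box$

\subsection{Long cycles}

\noindent{\bf Proof of Theorem \ref{T:theta}.}
Let $G$ have $n$ vertices, $h\geq1$ large vertices, and no cycle of length greater than $k$. Apply Theorem \ref{T:cycle} with $\{v\}\cup X$ the set of large vertices. We obtain $d-1+(h-1)(d-k)\leq\tau(n-h)$, that is,
\begin{equation}\label{eq:h}
h\leq\frac{\tau n-k+1}{d-k+\tau}.
\end{equation}
Multiplying the numerator and denominator by $d-\alpha$ gives the stated bound.

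Now let $d\geq k^2$. Let $d'\geq d$ be the least integer such that $j=(d'-k+1)/\beta$ is an integer. Then $d'<d+\beta$ and $j\geq k-1$. Let $F=K_\alpha\vee\overline{K_{d+1-\alpha}}$, with one edge added to the independent set if $k$ is odd. The graph $F$ has $\alpha$ large vertices and no cycle of length greater than $k$. Root it at a vertex of degree $\beta$.

Start with $K_k$ and attach $j$ copies of $F$, by their roots, to each of its vertices. Then repeat the following step. Choose a vertex carrying $j$ copies of $F$, and replace $k-1$ of these copies by $\beta$ copies of $K_k$ through that vertex. Attach $j$ copies of $F$ to each new vertex of these cliques.

At every stage, each block is $K_k$ or $F$, and every vertex in a block $K_k$ has degree $d'$. Suppose there are $x$ such vertices and $y$ copies of $F$. Summing the degrees of these $x$ vertices gives $d'x=k(x-1)+\beta y$. The graph has $n=x+dy$ vertices, of which $h=x+\alpha y$ are large.

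If $d'=d$, then
$$(d-k)h-\tau(n-h)=(d-k)x-\beta y=-k .$$
So the right side of (\ref{eq:h}) equals $h+1/(d-k+\tau)<h+1$. Hence equality holds in the theorem for all these $n$.

In general, as the step is repeated, $h/n$ tends to
$$\frac{\alpha(d'-k)+\beta}{d(d'-k)+\beta}=\frac\alpha d+\frac{\beta(d-\alpha)}{d\,(d(d'-k)+\beta)}=\frac\alpha d+\frac\beta{d^2}+O\!\left(\frac{k^2}{d^3}\right).$$
The coefficient of $n$ in the upper bound is the same expression with $d$ in place of $d'$. The limit of $\theta/n$ exists because disjoint unions show that $\theta-1$ is superadditive in $n$. \hfill$\Box$

\section{Proofs of Theorems \ref{T:path} and \ref{T:cycle}}\label{S:proof}

For adjacent vertices $u,v$ of $G$, the \emph{Kelmans operation} \cite{K} replaces each edge $uw$ with $w\notin N[v]$ by the edge $vw$. The resulting graph is denoted by $G[u\to v]$. We use two known results.

\begin{lemma}[Li, Ning {\cite[Lemma 3.1(ii)]{LN}}]\label{L:LN}
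Let $x,y,u$ be distinct vertices of $G$, and let $v\in N(u)$. If $G[u\to v]$ has a path of length at least $\ell$ between $x$ and $y$, then $G$ has such a path.
\end{lemma}

\begin{lemma}[Fan \cite{Fan}]\label{L:Fan}
Any two distinct vertices $x,y$ of a 2-connected graph are joined by a path whose length is at least the average degree of the vertices other than $x$ and $y$.
\end{lemma}

The next lemma is the form of the reduction of Li and Ning that we need. Call a vertex set $W$ \emph{compressed} if it is independent and the neighborhood of each of its vertices is a clique.

\begin{lemma}\label{L:compress}
Let $G$ be connected and let $W$ be a proper subset of $V(G)$. There is a connected graph $G^*$ on $V(G)$ in which $W$ is compressed, and such that:

(i) $G^*$ contains every edge of $G-W$, and no vertex outside $W$ has smaller degree in $G^*$ than in $G$;

(ii) for every path of $G^*$, and every cycle of $G^*$ of length at least $5$, the graph $G$ has a path or cycle, respectively, that is at least as long.
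\end{lemma}

\begin{proof}
The Kelmans operation preserves connectedness. It also preserves (ii). For paths, add two new vertices $x,y$ adjacent to all old vertices and apply Lemma \ref{L:LN}. A cycle of length at least $5$ has an edge $xy$ incident with neither $u$ nor $v$. This edge is present before the operation, and Lemma \ref{L:LN} applies to the rest of the cycle.

Among the connected graphs satisfying (i) and (ii), choose $G^*$ with $\sum_{w\in W}\deg w$ minimum. If $w\in W$ has a neighbor $v\notin W$, then $N[w]\subseteq N[v]$. Otherwise $G^*[w\to v]$ would have a smaller sum.

Suppose that $W$ is not independent. By connectedness, there is an edge $ww'$ inside $W$ such that $w$ has a neighbor $v\notin W$. Then $w'$ is adjacent to $v$, so deleting $ww'$ keeps the graph connected and lowers the sum. Thus $W$ is independent. The inclusion $N[w]\subseteq N[v]$ now shows that each $N(w)$ is a clique.
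\end{proof}

The last lemma is the fan construction of \cite[Theorem 2.1]{LN}, with Lemma \ref{L:Fan} supplying the long path.

\begin{lemma}\label{L:fan}
Let $C$ be a longest cycle of a 2-connected graph $G$, and let $H$ be a component of $G-V(C)$. If the average degree in $G$ of the vertices of $H$ exceeds an integer $\alpha$, then $|C|\geq2\alpha+2$.
\end{lemma}

\begin{proof}
Let $t$ be the largest number of neighbors that a vertex of $H$ has on $C$. Add to $H$ two adjacent vertices $x,y$ as follows.
\begin{itemize}
\item If $t=1$, fix $c\in V(C)$ with a neighbor in $H$. Join $x$ to the neighbors of $c$ in $H$, and join $y$ to the other vertices of $H$ that have a neighbor on $C$.
\item If $t\geq2$, join $x$ to the vertices with $t$ neighbors on $C$, and join $y$ to all vertices with a neighbor on $C$.
\end{itemize}
For $u\in V(H)$, every component of $H-u$ has a neighbor on $C$. It follows that the new graph is 2-connected.

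Put $t'=\max\{t,2\}$. Degrees in $H$ drop by at most $t'-2$. By Lemma \ref{L:Fan}, there is a path $xv_1\dots v_\ell y$ with $\ell\geq1$ and $\ell+1\geq\alpha-t'+3$. Hence $G$ has $t'$ paths from $v_1$ through $H$ to distinct vertices of $C$, disjoint except at $v_1$, with $\ell+t'-1\geq\alpha+1$ edges in total. Each arc of $C$ between consecutive ends is at least as long as the two corresponding paths together. Summing over the arcs gives $|C|\geq2(\alpha+1)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:path}.}
Suppose the theorem is false. Choose a connected graph $G$ with no path of length $k$, a longest path $Q$, and a set $X$ of large vertices outside $Q$, such that $\lambda|X|>|G|-|Q|$ and $|G|$ is minimum. Let $W=V(G)\setminus(X\cup V(Q))$. By Lemma \ref{L:compress}, we may assume that $W$ is compressed. Then deleting any subset of $W$ leaves $G$ connected. We use the inequalities
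$$k\leq4a+4,\qquad r\leq2a+1,\qquad d\geq2r+1>4a,\qquad\lambda\leq d/a .$$

A path \emph{leaves $Q$} if its first vertex, and no other, is on $Q$. A \emph{tail} is a path that leaves $Q$ and whose second and last vertices, possibly equal, belong to $X$. Tails exist because $G-W$ is connected. For $y\notin V(Q)$, let $t(y)$ be the number of neighbors of $y$ on $Q$.

\begin{claim}\label{C:length}
(a) If a path of length $\ell$ leaves $Q$ at $q$, then $q$ divides $Q$ into two segments of length at least $\ell$. In particular, $\ell\leq r$.

(b) Every tail extends to a longer path leaving $Q$. In particular, its length is at most $r-1\leq2a$.

(c) If a tail of length $\ell$ ends at $y$ and $t(y)\geq2$, then $3\ell+2t(y)\leq k$.
\end{claim}

\begin{proof}
Part (a) holds because $Q$ is a longest path and has length at most $2r+1$. For the same reason, a path that joins $q,q'\in V(Q)$ and is otherwise disjoint from $Q$ is no longer than $Q[q,q']$. So the neighbors on $Q$ of a vertex $y\notin V(Q)$ are inner vertices of $Q$, no two of them consecutive. Thus $t(y)\leq r$. The last vertex of a tail therefore has at most $r+(r-1)<d$ neighbors on $Q$ or on the tail. This proves (b).

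For (c), let $z$ be the first vertex of the tail, and let $A$ consist of $z$ and the neighbors of $y$ on $Q$. A tail of length $\ell$ starts at each vertex of $A$: take the given tail, or traverse it backwards. By (a) and (b), the two end segments into which $A$ divides $Q$ have length at least $\ell+1$. There are at least $t(y)-1$ other segments. Each has length at least $2$, and one with end $z$ has length at least $\ell+1$. Hence $3(\ell+1)+2(t(y)-2)\leq k-1$.
\end{proof}

Let $U$ be any set that is maximal under inclusion among the sets $X\cap V(R)$, where $R$ is a tail. Let $R$ be a longest tail with $X\cap V(R)=U$. Denote its first vertex by $z$ and its last vertex by $x$. Put
$$h=|U|,\qquad s=|W\cap V(R)|,\qquad m=h+s,$$
so that $R$ has length $m$. Since $W$ is compressed, omitting the vertices of $W$ from $R$ gives a tail $P=zu_1\dots u_h$ with $u_h=x$.

A tail $z'v_1\dots v_h$ with $\{v_1,\dots,v_h\}=U$ can be \emph{rotated} in two ways.
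\begin{itemize}
\item If $v_h$ is adjacent to $v_i$, we obtain $z'v_1\dots v_iv_h\dots v_{i+1}$.
\item If $v_h$ is adjacent to $z''\in V(Q)$, we obtain $z''v_h\dots v_1$.
\end{itemize}
Let $E$ be the set of last vertices of the tails obtained from $P$ by any number of rotations, and put $T=E\cup N_W(E)$.

By the maximality of $U$, no vertex of $E$ has a neighbor in $X\setminus U$. Since $W$ is compressed, the same holds for every vertex of $N_W(E)$. For a vertex set $S$, let $X(S)$ be the set of vertices of $X$ that lie in $S$ or have a neighbor in $S$. Thus $X(T)\subseteq U$.

\begin{claim}\label{C:delete}
Let $S$ be a nonempty subset of $W$, or the set $T$, or the vertex set of a component of $G-V(Q)$. Then $|S|<\lambda|X(S)|$.
\end{claim}

\begin{proof}
In the first and third cases, let $G'=G-S$. In the second case, obtain $G'$ from $G-T$ by joining any two vertices that become consecutive on $P$ when $E$ is removed. This graph is connected, because all neighbors of $T$ outside $T$ lie on $P$ or $Q$. It is a subgraph of a graph obtained from $G$ by contracting edges of $P$.

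So in each case $G'$ is connected, $Q$ is a longest path of $G'$, and the vertices of $X\setminus X(S)$ are large in $G'$. The minimality of $|G|$ gives $\lambda(|X|-|X(S)|)\leq|G|-|S|-|Q|$. The claim follows.
\end{proof}

Each neighbor $u_i$ of $x$ gives $u_{i+1}\in E$, and $t(x)\geq1$ gives $u_1\in E$. Together with Claim \ref{C:delete}, this yields
\begin{equation}\label{eq:T}
d-\max\{t(x)-1,0\}\leq|E|+|N_W(x)|\leq|T|<\lambda h .
\end{equation}

For $y\in E$, put $S_y=N_W(y)\setminus V(R)$. Then $|S_y|\geq d-t(y)-m+1$, and $S_x\neq\emptyset$ by Claim \ref{C:length}(b). Suppose that $y\in U\setminus\{x\}$ has a neighbor $w\in S_x$. Then the successor $y^+$ of $y$ on $R$ lies in $W$, since otherwise $R[z,y]\,w\,R[x,y^+]$ contradicts the choice of $R$. Hence $|X(S_x)|\leq s+1$, and Claim \ref{C:delete} gives
\begin{equation}\label{eq:S}
d-t(x)-m+1<\lambda(s+1).
\end{equation}

\begin{claim}\label{C:t}
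$t(x)\leq1$.
\end{claim}

\begin{proof}
Suppose that $t(x)=2+\varepsilon$ with $\varepsilon\geq0$. By Claim \ref{C:length}(c),
$$3m\leq k-4-2\varepsilon\leq4a-2\varepsilon .$$
If $a=1$, then $m=h=1$, $\varepsilon=0$ and $k\geq7$. So $\lambda=d-1$, contrary to (\ref{eq:T}).

Let $a\geq2$. By (\ref{eq:T}), $h>a-(1+\varepsilon)a/d>a-(1+\varepsilon)/4$. As $h$ is an integer, $h\geq a-\varepsilon/4$. Also,
$$t(x)+m-1\leq\frac{k-1+\varepsilon}3<\frac{d+\varepsilon}3,$$
so (\ref{eq:S}) gives $s+1>2a/3-\varepsilon/12$. Therefore
$$4a-2\varepsilon\geq3h+3s>5a-3-\varepsilon .$$
This forces $a=2$ and $\varepsilon=0$. But then $h\geq2$ and $s\geq1$, so $3m\geq9>4a$, a contradiction.
\end{proof}

Now (\ref{eq:T}) gives $|E|+|N_W(x)|\geq d$ and $h\geq a+1$. Since $m<d/2$, (\ref{eq:S}) gives $s+1>a/2$, that is, $s\geq\lfloor a/2\rfloor$. Write $h=a+e$. From $h+s\leq2a$ we get $1\leq e\leq\lceil a/2\rceil$.

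Every $y\in E$ ends a tail of length $h$. So Claim \ref{C:length}(c) shows that
\begin{equation}\label{eq:ty}
3e+2(t(y)-2)\leq a\qquad\mbox{for every } y\in E\mbox{ with }t(y)\geq2 .
\end{equation}

\begin{claim}\label{C:universal}
The vertex $x$ is adjacent to every other vertex of $E$.
\end{claim}

\begin{proof}
Suppose that $y\in E\setminus N[x]$. Then $h\geq3$, so $a\geq2$. The sets $N_W(x)$ and $N_W(y)$ are disjoint because $W$ is compressed. Hence
$$|T|\geq d+|N_W(y)|\geq2d-(a+e+t(y)-2).$$
We have $5e+t(y)-2\leq3a$. For $t(y)\leq1$, this follows from $e\leq\lceil a/2\rceil$ and $a\geq2$. For $t(y)\geq2$, it follows from (\ref{eq:ty}). Thus
$$a+e+t(y)-2\leq4(a-e)\leq\frac da(a-e).$$
It follows that $|T|\geq\frac da(a+e)\geq\lambda h$, contrary to (\ref{eq:T}).
\end{proof}

By Claim \ref{C:universal}, if $u_i\in E$ and $i<h$, then $u_{i+1}\in E$. So $E=\{u_{p+1},\dots,u_h\}$ for some $p\geq0$.

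Suppose that $p\geq1$, and consider a tail on $U$ that begins with $zu_1\dots u_p$ and is obtained from $P$ by rotations. Its last vertex has no neighbor on $Q$ or in $\{u_1,\dots,u_{p-1}\}$, since a rotation would then put one of $u_1,\dots,u_p$ into $E$. So every rotation preserves this initial segment. By induction on the number of rotations, all neighbors of $E$ lie in $T\cup\{u_p\}$. Since $W$ is compressed, we conclude that
\begin{equation}\label{eq:cut}
\mbox{if } p\geq1,\mbox{ then } u_p\mbox{ is the only vertex outside }T\mbox{ with a neighbor in }T .
\end{equation}

\begin{claim}\label{C:shape}
We have $r=2a+1$, $m=2a$, $p=1$ and $|E|=a$.
\end{claim}

\begin{proof}
Let $y_1,\dots,y_{g-1}$ be the vertices of $E$ whose successor on $R$ belongs to $X$, in their order on $R$. Put $y_g=x$. The other $|E|-g$ vertices of $E$ are followed by vertices of $W$, so
\begin{equation}\label{eq:m}
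m\geq p+2|E|-g .
\end{equation}

The sets $S_{y_1},\dots,S_{y_g}$ are pairwise disjoint. Indeed, suppose that $w\in S_{y_i}\cap S_{y_j}$ with $i<j$. We saw before (\ref{eq:S}) that $j=g$ is impossible. If $j<g$, then $y_i^+\in E\setminus\{x\}$ is adjacent to $x$, and the tail
$$R[z,y_i]\;w\;R[y_j,y_i^+]\;R[x,y_j^+]$$
contradicts the choice of $R$. Consequently,
$$|T|\geq d+\sum_{i<g}|S_{y_i}| .$$

First let $a=1$. Then $2\leq h\leq m\leq r-1\leq2$, so $r=3$ and $h=m=2$. If $p=0$, then $g=2$, and $t(u_1)\leq1$ by (\ref{eq:ty}). This gives $|T|\geq2d-2=\lambda h$, a contradiction. Hence $p=1$ and $|E|=1$.

Now let $a\geq2$. We show that $|S_y|\geq\lambda$ for every $y\in E$. If $t(y)\leq1$, then $|S_y|\geq d-m>d/2\geq\lambda$. If $t(y)\geq2$, then (\ref{eq:ty}) gives $a\geq3$ and $t(y)\leq(a+1)/2$. In this case $|S_y|>d-5a/2>d/3\geq\lambda$.

Therefore $|T|\geq\lambda(a+g-1)$, and Claim \ref{C:delete} gives $|X(T)|\geq a+g$. If $p=0$, then $|E|\geq a+g$, and (\ref{eq:m}) gives $m>2a$, which is impossible. So $p\geq1$, and $|E|\geq a+g-1$ by (\ref{eq:cut}). Now (\ref{eq:m}) gives
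$$2a\geq r-1\geq m\geq p+2|E|-g\geq2a+p+g-2 .$$
Hence $p=g=1$ and equality holds throughout.
\end{proof}

Put $v=u_1$. By (\ref{eq:cut}), $T$ is the vertex set of a component of $G-v$. It contains exactly $a$ vertices of $X$, and $d\leq|T|<\lambda(a+1)$. Extending $R[v,x]$ by a vertex of $S_x$ gives a path of length $2a$ from $v$ into $T$.

\begin{claim}\label{C:supply}
The vertex $v$ has at most $a$ neighbors in $T$.
\end{claim}

\begin{proof}
Otherwise $v$ has a neighbor $w_0\in T\cap W$. Enumerate $E$ as $x_1,\dots,x_a$, with $x_1$ adjacent to $w_0$. Each $x_i$ has at least $d-a>a$ neighbors in $T\cap W$. If $a\geq2$, then $|T\cap W|<3d/2-a$, so any two of the $x_i$ have more than $d/2-a>a$ common neighbors in $T\cap W$. We can therefore choose $w_1,\dots,w_a\in T\cap W$ greedily so that
$$z\,v\,w_0\,x_1w_1x_2\dots x_aw_a$$
is a path. It leaves $Q$ and has length $2a+2>r$, contrary to Claim \ref{C:length}(a).
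\end{proof}

We can now finish the proof. Let $K$ be the component of $G-V(Q)$ containing $v$. No vertex of $K-v$ has a neighbor on $Q$. Otherwise a path of length at least $2$ would lead from $Q$ to $v$ while avoiding $T$, and it could be continued by $2a$ edges into $T$.

Moreover, a path of length $r$ leaves $Q$ at every neighbor of $v$ on $Q$. Two such neighbors are not consecutive on $Q$, so by Claim \ref{C:length}(a) they would force $Q$ to have length at least $2r+2\geq k$. Thus $zv$ is the only edge between $Q$ and $K$.

Consider a component of $K-v$. If it avoids $X$, then it is a single vertex of $W$. If it meets $X$, then some tail ends in it, and we can choose the maximal set $U$ to contain the vertices of $X$ on that tail. Every tail entering $K$ begins with $zv$ and then stays in one component of $K-v$. So the component under consideration is the set $T$ for this choice of $U$. By Claims \ref{C:shape} and \ref{C:supply}, it has at least $d$ vertices, exactly $a$ vertices of $X$, and at most $a$ neighbors of $v$.

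Suppose that $K-v$ has $\ell$ components of the first kind and $j\geq1$ of the second kind. Since $v$ is large, $1+ja+\ell\geq d$. As $r$ is odd, (\ref{eq:lambda}) gives
$$|K|\geq jd+1+\ell\geq jd+\max\{1,d-ja\}\geq\lambda(ja+1)=\lambda|X\cap V(K)| .$$
This contradicts Claim \ref{C:delete} and proves Theorem \ref{T:path}. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{T:cycle}.}
Put
$$\Phi(G,v,X)=\min\{\deg v,d-1\}+\sum_{x\in X}\big(\min\{\deg x,d\}-k\big)-\tau|W| .$$
We regard $\Phi$ as a sum of one term for each vertex, and call $v$ the root. Suppose that $\Phi(G,v,X)>0$ for some graph $G$ with no cycle of length greater than $k$. Choose such a triple with $|G|$ minimum and, subject to this, with $|X|$ minimum.

\begin{claim}\label{C:2conn}
We have $|G|>k$, and $G$ is 2-connected.
\end{claim}

\begin{proof}
If $|G|\leq k$, then the term of the root is at most $|G|-1$, and every other term is at most $-1$. So $\Phi\leq0$, a contradiction.

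Suppose that $G$ is disconnected. Let $G_1$ be the component containing $v$, let $G_2=G-V(G_1)$, and choose any vertex $u$ of $G_2$. Suppose instead that $G$ is connected and has a cut-vertex $u$. In that case write $G=G_1\cup G_2$, where $G_1,G_2$ are connected proper subgraphs meeting only in $u$, and $v\in V(G_1)$. In both cases,
$$\Phi(G,v,X)\leq\Phi(G_1,v,X\cap V(G_1))+\Phi(G_2,u,(X\cap V(G_2))\setminus\{u\}).$$
Only the term of $u$ needs checking. The one case that is not immediate is that of a cut-vertex $u\in X$. There we use
$$\min\{d_1+d_2,d\}\leq\min\{d_1,d\}+\min\{d_2,d-1\},$$
which holds for $d_1\geq1$. By the minimality of $|G|$, we get $\Phi(G,v,X)\leq0$, a contradiction.
\end{proof}

The graph given by Lemma \ref{L:compress} is again a minimal counterexample. So we may assume that $W$ is compressed.

\begin{claim}\label{C:deg}
Every vertex of $X$ has degree at least $\beta+1$, every vertex of $W$ has degree at least $\alpha$, and $\deg v\geq\alpha+1$.
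\end{claim}

\begin{proof}
A vertex of $X$ with degree at most $\beta$ has term at most $-\alpha<-\tau$, so moving it to $W$ increases $\Phi$. Deleting a vertex of $W$ with degree at most $\alpha-1$ increases $\Phi$ by at least $\tau-(\alpha-1)>0$. Both contradict the choice of the triple.

The root has a neighbor $x\in X$. Indeed, if it has a neighbor $w\in W$, then any other neighbor of $w$ will do. Suppose that $\deg v\leq\alpha$. Contract the edge $vx$ and take the new vertex as the root. Its term is at least $\min\{\deg x,d\}-1$. The terms of $v$ and $x$ had sum at most $\alpha+\min\{\deg x,d\}-k$. At most $\alpha-1$ other terms decrease, each by at most $1$. So $\Phi$ increases by at least $k-2\alpha\geq0$, contrary to the minimality of $|G|$.
\end{proof}

Let $C$ be any longest cycle. By Lemma \ref{L:fan} and Claim \ref{C:deg}, no component of $G-V(C)$ contains a vertex of degree greater than $\alpha$. Hence
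\begin{equation}\label{eq:off}
\mbox{every vertex missed by some longest cycle lies in }W\mbox{ and has degree }\alpha .
\end{equation}
Since $|G|>k$, there is a vertex $w$ outside $C$. As $W$ is independent, all neighbors of $w$ lie on $C$ and outside $W$. Let $A=N(w)=\{u_1,\dots,u_\alpha\}$, listed in cyclic order.

\begin{claim}\label{C:outside}
Every vertex outside $A$ has degree at most $\beta$.
\end{claim}

\begin{proof}
No two vertices of $A$ are consecutive on $C$, and $|C|\leq2\alpha+1$. So each gap between $u_i$ and $u_{i+1}$ consists of one vertex $g_i$, except that one gap may consist of two vertices if $k$ is odd. Replacing $g_i$ by $w$ gives another longest cycle. Thus (\ref{eq:off}) applies to every $g_i$, as well as to every vertex outside $C$.

It remains to consider a segment $u_1pp'u_2$ of $C$, in which case $\beta=\alpha+1$. By symmetry, it suffices to show that $N(p)\subseteq A\cup\{p'\}$.

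Suppose that $p$ is adjacent to some $g_i$. Follow $u_1wu_i$, go backwards along $C$ to $p$, pass to $g_i$, and go forwards along $C$ to $u_1$. This cycle is longer than $C$.

Suppose that $p$ is adjacent to a vertex $w'$ outside $C$. The $\alpha$ neighbors of $w'$ lie on $C$ and outside $W$, and no two are consecutive. So they are $p,u_2,\dots,u_\alpha$. Since $\alpha\geq3$, we can follow $pw'u_3$, go forwards along $C$ to $u_1$, and return by $u_1wu_2p'p$. This cycle gains $w$ and $w'$ and loses only $g_2$, so it too is longer than $C$.
\end{proof}

By Claims \ref{C:deg} and \ref{C:outside}, $X\subseteq A\subseteq X\cup\{v\}$. Put $y=|G|-1$, so that all degrees are at most $y$. If $v\notin A$, then $|X|=\alpha$ and
$$\Phi\leq\beta+\alpha(\min\{y,d\}-k)-\tau(y-\alpha).$$
Since $0<\tau<\alpha$, the right side is largest at $y=d$. There it equals $0$, by the definition of $\tau$. If $v\in A$, then $|X|=\alpha-1$ and
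$$\Phi\leq\min\{y,d-1\}+(\alpha-1)(\min\{y,d\}-k)-\tau(y-\alpha+1).$$
Since $\alpha-1<\tau<\alpha$, the right side is largest at $y=d-1$. There it equals $\alpha(d-k)+\beta-\tau(d-\alpha)=0$. Both cases contradict $\Phi>0$, and Theorem \ref{T:cycle} is proved. \hfill$\Box$

\section{Concluding remarks}\label{S:end}

Theorem \ref{T:psi} gives $\lim_{n\to\infty}\psi(n,d,k)/n=1/\lambda$ for all $d\geq k\geq5$. It does not give the exact value of $\psi$, and we do not claim the conjecture of \cite{GTH} for every $n$. The loss in the upper bound comes from counting all inner vertices of a longest path as large. An error of order $k$ is unavoidable in a statement valid for all $n$. For example, when $k\equiv1\pmod4$, the graph $K_{2a}\vee\overline{K_{d+1-2a}}$ has $2a$ large vertices and no path of length $k$, while $n/\lambda$ is about $a$.

For Problem \ref{P}(b), our result is partial. The coefficient of $n$ is determined exactly when $d\geq k^2$ and $d\equiv k-1\pmod{\lceil k/2\rceil}$. For the other $d\geq k^2$, it is determined up to $O(k^2/d^3)$. Our proof does not cover $d\leq k^2/4$, because it needs $\tau>\alpha-1$.

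We end with a conjecture on the exact value of $\psi$ in the simplest residue class. The lower bound is given by copies of $B_0$ glued at their roots, with the remaining vertices attached to the root as leaves.

\begin{conj}
Let $k=4a+1\geq5$ and $d\geq k$. For all sufficiently large $n$,
$$\psi(n,d,k)=a\left\lfloor\frac{n-1}d\right\rfloor+2 .$$
\end{conj}

\end{document}
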